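# Curvature-driven blow-up at the critical balance between absorption and boundary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u-qu^{2q-1}$, $\partial_\nu u=u^q$ in a bounded domain of $\mathbb R^N$, $N\ge2$, where absorption and boundary flux cancel exactly to leading order. For $q<\min\{3,\frac{N+3}{N-1}\}$ we find the exact asymptotics of every positive solution at every blow-up point of nonzero mean curvature. No symmetry or monotonicity is assumed. We also prove a universal bound, which holds precisely in this range of $q$. The proofs show that the boundary layer converges to a solution of the Fujita equation in dimension $N-1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain with boundary $\Gamma$ and outer normal $\nu$. Consider positive solutions of
$$u_t=\Delta u-Au^p\ \text{ in }\Omega,\qquad \partial_\nu u=u^q\ \text{ on }\Gamma,\qquad p,q>1,\ A>0 .$$

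### Known results

If $p>2q-1$, or if $p=2q-1$ and $A>q$, all solutions are global and bounded. If $p<2q-1$, or if $p=2q-1$ and $A<q$, some solutions blow up. See Chipot–Fila–Quittner [CFQ] for intervals and balls, and [RT, AMTR] for general domains. For $p>2q-1$, Rodríguez-Bernal and Vidal-López [RV] obtained bounds independent of the initial data. In the blow-up range, Rossi [R] found the self-similar rate $(T-t)^{-1/(2(q-1))}$ for $N=1$, and Harada–Ôtani [HO] removed his assumptions on the data.

The remaining case is doubly critical:
$$u_t=\Delta u-qu^{2q-1}\ \text{ in }\Omega\times(0,T),\qquad \partial_\nu u=u^q\ \text{ on }\Gamma\times(0,T).\tag{1.1}$$
For $N=1$ its solutions are global and unbounded [CFQ]. For $N\ge2$ every positive solution blows up in finite time [HO]. Blow-up rates of radial solutions are studied by Harada [Ha]. I could not consult that paper, and I claim no novelty for radial rates. To my knowledge, the blow-up rate for (1.1) was open without symmetry.

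### New results

From now on $N\ge 2$, and a solution is a positive classical solution of (1.1) on $\overline\Omega\times(0,T)$. Its blow-up set $\mathcal B$ consists of the points $a$ such that $u$ is unbounded near $(a,T)$, with $T<\infty$. It is contained in $\Gamma$, by (2.4) below. Let $H$ be the sum of the principal curvatures of $\Gamma$, positive for a ball, and put
$$q_*=\min\Big\{3,\frac{N+3}{N-1}\Big\}.$$

**Theorem 1.** *Let $1<q<q_*$.*

*(a) For each compact $\mathcal K\subset\{x\in\Gamma:H(x)\neq0\}$ there is $C=C(\Omega,q,\mathcal K)$ such that every solution satisfies*
$$u(x,t)^{q-1}\le C\Big(1+\frac1t+\frac1{T-t}\Big)\quad\text{on }\mathcal K\times(0,T).\tag{1.2}$$

*(b) If $a\in\mathcal B$ and $H(a)\ne0$, then $H(a)>0$. Moreover, as $t\to T$,*
$$u(x,t)=(1+o(1))\Big[(q-1)\big(\operatorname{dist}(x,\Gamma)+H(a)(T-t)\big)\Big]^{-1/(q-1)},$$
*uniformly for $|x-a|\le L\sqrt{T-t}$, for every $L$.*

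*(c) If $H>0$ on $\Gamma$, then (1.2) holds on $\overline\Omega\times(0,T)$, and every solution that blows up at $T$ satisfies*
$$\lim_{t\to T}\,(T-t)\|u(t)\|_\infty^{q-1}=\frac1{(q-1)\min_{\mathcal B}H}.$$

**Theorem 2.** *(a) For every $q>1$ and every $\Omega$, a solution that blows up at $T$ satisfies $\limsup_{t\to T}(T-t)\|u(t)\|_\infty^{q-1}\ge c(\Omega,q)>0$. Thus blow-up never has the self-similar rate.*

*(b) If $q\ge q_*$ and $H(a)>0$, then the universal bound (1.2) fails for $\mathcal K=\{a\}$.*

Every bounded domain has points with $H>0$, so $q_*$ is sharp for (1.2) in every domain. We do not determine the behaviour at points with $H=0$, or the exact rate of an individual solution when $q\ge q_*$.

### Method

The key idea of [RV, Proposition 2.3] is to test with a power of $u$, turn the boundary flux into an interior integral, and balance it against diffusion and absorption. In (1.1) there is no surplus of absorption. However, for one power the balance is a perfect square. If $X$ is a vector field equal to $\nu$ on $\Gamma$, then
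$$\frac{d}{dt}\int_\Omega \frac{u^{q+1}}{q+1}+q\int_\Omega u^{q-1}|\nabla u-u^qX|^2+q\int_\Omega(1-|X|^2)u^{3q-1}=\int_\Omega u^{2q}\operatorname{div}X .$$
Localized and truncated forms of this identity give compactness of the boundary layer (Lemma 5). Set
$$n=N-1,\quad m=\frac q{q-1},\quad \kappa=m-\tfrac12,\quad \alpha=m-\tfrac32 .$$
If $q<3$, then $\alpha>0$, and the limit is described by
$$z_s=\Delta z+\alpha H(a)z^{\ell}\ \text{ in }\mathbb R^n,\qquad \ell=1+\frac1\alpha=\frac{q+1}{3-q}.\tag{1.3}$$
The condition $q<q_*$ says that $q<3$ and $(n-2)\ell<n+2$. In this range we use two Liouville theorems for $z_s=\Delta z+z^\ell$.

* Quittner [Q, Theorem 1]: there is no positive classical solution on $\mathbb R^n\times\mathbb R$.
* Merle–Zaag [MZ, Corollary 1.6]: a nonnegative solution on $\mathbb R^n\times(-\infty,0)$ with $z\le C|s|^{-1/(\ell-1)}$ is constant in space.

We also use half-relaxed limits (Barles–Perthame), perturbed test functions (Evans), and comparison for bounded viscosity solutions of semilinear heat equations with Lipschitz nonlinearity; see [CIL] for background. Lemma 2 is modelled on Giga–Kohn nondegeneracy [GK], and the doubling argument follows [PQS].

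## 2. Change of variables and barriers

Write $u=\mathcal U(v):=((q-1)v)^{1-m}$. Then (1.1) becomes
$$v_t=\Delta v+\frac mv(1-|\nabla v|^2),\qquad \partial_\nu v=-1.\tag{2.1}$$
In a collar of $\Gamma$ let $d=\operatorname{dist}(\cdot,\Gamma)$ and $h=-\Delta d$, so that $h=H$ on $\Gamma$. The function $w=v-d$ solves
$$w_t=\Delta w-h-m\frac{2w_d+|\nabla w|^2}{d+w},\qquad w_d=0\text{ on }\Gamma.\tag{2.2}$$

**Touching.** Suppose $\psi_d=0$ on $\Gamma$, and $w-\psi$ has a local maximum relative to present and past times. Even if the point lies on $\Gamma$, the full spatial gradient of $w-\psi$ vanishes there, so its Hessian is nonpositive. Hence at that point
$$\psi_t\le\Delta\psi-h-m\frac{2\psi_d+|\nabla\psi|^2}{d+w}.\tag{2.3}$$
At a minimum the inequality is reversed.

We use the Keller–Osserman bound: a nonnegative subsolution of $D_t=\Delta D-qD^{2q-1}$ in a backward parabolic cylinder of radius $R$ is at most $CR^{1-m}$ in the cylinder of radius $R/2$. In particular,
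$$v(x,t)\ge c\min\{d(x),\sqrt t\}.\tag{2.4}$$

**Lemma 1.** *There are $R_0,\delta,K>0$, depending only on $\Omega$ and $q$, with the following property. Let $R\le R_0$, $R^2<t_0<T$, $\varepsilon>0$ and $\tau:=d(x)+\varepsilon\le\delta R$. Let $x_0$ be the projection of $x$ on $\Gamma$, and put*
$$\Sigma=(\Gamma\cap B_R(x_0))\times[t_0-R^2,t_0],\qquad \mathcal E=K(\tau^2+\tau^{m+2}R^{-m-1}).$$
*If $v\ge\varepsilon$ on $\Sigma$, then $w(x,t_0)\ge\varepsilon-\mathcal E$. If $v\le\varepsilon$ on $\Sigma$, then $w(x,t_0)\le\varepsilon+\mathcal E$.*

*Proof.* Regard $\tau=d+\varepsilon$ as a function and let $V_\pm=\tau\pm K_0\tau^2$. The right side of (2.1) at $V_\pm$ is $-h\mp(4m-2)K_0+O(\tau)$. So for $K_0=1+\sup|h|$ and $R_0$ small, $V_+$ is an interior supersolution and $V_-$ an interior subsolution.

Put $D=(u-\mathcal U(V_-))_+$ in the first case and $D=(\mathcal U(V_+)-u)_+$ in the second. Then $D=0$ on $\Sigma$, and $D_t\le\Delta D-qD^{2q-1}$. Extending $D$ by zero, we get $D\le CR^{1-m}$ in the cylinder of radius $R/2$.

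Where $D>0$ and $\tau\le2\delta R$, both $u$ and $\mathcal U(V_\pm)$ therefore equal $\mathcal U(\tau)(1+O(\delta+\delta^{m-1}))$. Note that $q(2q-1)\mathcal U(\tau)^{2q-2}=m(m+1)\tau^{-2}$. Fix $b\in(2,m(m+1))$. For small $\delta$, the mean value theorem gives there
$$D_t-\Delta D+b\tau^{-2}D\le0 .$$
Since $b>2$, the function $\tau^2+\delta_1(|\cdot-x|^2+t_0-t)$ is a supersolution of this linear equation for small $\delta_1$. Comparison in the cylinder of radius $\delta R$ at $(x,t_0)$ gives $D(x,t_0)\le CR^{-m-1}\tau^2$. As $|\mathcal U'(\tau)|$ is a multiple of $\tau^{-m}$, the lemma follows. ∎

**Lemma 2.** *There is $\Lambda=\Lambda(\Omega,q)>\max H$ with the following property. If $a\in\Gamma$ and $v\ge\Lambda(T-t)$ at all boundary points near $(a,T)$, then $a\notin\mathcal B$.*

*Proof.* Use Lemma 1 with a fixed small $R$ and $\varepsilon=\Lambda(T-t)$. Near $(a,T)$ it gives
$$w\ge\varepsilon-2K\tau^2\ge\tfrac34\Lambda(T-t)-4Kd^2 .$$
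Take Fermi coordinates $X=(x',d)$ at $a$, a small $\rho$, and $\Theta=1-|X|^2/\rho^2$. On $\{|X|\le\rho\}\times[T-\rho^2,T)$ let
$$\psi=\rho^2\Theta^2+\tfrac12\Lambda(T-t)-4Kd^2 .$$
If $\Lambda>4$, then $w>\psi$ initially and on $|X|=\rho$. Also $\psi_d\le0$, with equality on $\Gamma$. Finally $|\Delta\psi|\le C$ and $|\nabla\psi|^2\le C(d+\psi)$, with $C$ independent of $\Lambda$ and $\rho$.

At a first touching point, the reverse of (2.3) gives $-\Lambda/2\ge-C$. This is false for large $\Lambda$. Hence $v\ge d+\psi\ge\rho^2\Theta^2$. ∎

Applying Lemma 2 at a blow-up point proves **Theorem 2(a)**.

## 3. The effective equation

Take solutions $u_k$, points $a_k\to a$ on $\Gamma$, times $t_k$, and numbers $\varepsilon_k\to0$. Put $r_k=\sqrt{\varepsilon_k}$. In Fermi coordinates built on normal coordinates of $\Gamma$ at $a_k$, define the *basic sequence*
$$W_k(y,\eta,s)=\varepsilon_k^{-1}w_k(r_ky,\,r_k\eta,\,t_k+r_k^2s).$$
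A *zoom* at bounded points $(y_k,s_k)$, with radii $\rho_k\to0$ and amplitudes $M_k\ge1$, replaces $W_k$ by
$$M_k^{-1}W_k(y_k+\rho_ky,\ \rho_k\eta,\ s_k+\rho_k^2s).$$
It replaces $(\varepsilon_k,r_k)$ by $(M_k\varepsilon_k,\rho_kr_k)$. A *rescaled sequence* is obtained from a basic one by finitely many zooms and bounded time shifts.

Put $\lambda=\lambda_k=\varepsilon_k/r_k$ and $c_k=hr_k^2/\varepsilon_k$. Then $W=W_k$ solves
$$W_s=\Delta_kW-c_k-m\frac{2W_\eta+\lambda|\nabla W|^2}{\eta+\lambda W},\qquad W_\eta|_{\eta=0}=0 .\tag{3.1}$$
The metric is $d\eta^2+g_k$, and $\Delta_k=\partial_\eta^2-r_kh\,\partial_\eta+\Delta_{g_k}$. Locally, $g_k\to\mathrm{Id}$ smoothly and $\|g_k-\mathrm{Id}\|_{C^1}=O(\lambda_k)$. Also $c_k\to c$, where $c=H(a)$ for a basic sequence and $c=0$ after a zoom.

Call the sequence *thin* if $\lambda_k\to0$. Basic sequences are thin. We work on a time interval $I$, open or of the form $(s_1,s_2]$, whose compact subsets lie in the lifespan for large $k$. For $P=(y,s)\in\mathbb R^n\times I$ write $W_k(P,\eta)$, and define
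$$\overline E(P)=\limsup_{k\to\infty,\ P'\to P}W_k(P',0),\qquad \underline E(P)=\liminf_{k\to\infty,\ P'\to P}W_k(P',0).$$
Here $P'\in\mathbb R^n\times I$, and the limits take values in $[0,\infty]$.

For a thin sequence, the *layer* is $\{0\le\eta\le\lambda^{1/3}\}$. Apply Lemma 1 there, with $R$ a fixed small multiple of $r_k$ and $\varepsilon=O(\varepsilon_k)$. The error satisfies $\mathcal E/\varepsilon_k=O(\lambda^{2/3}+\lambda^{(m-1)/3})$. Therefore, if $P_k\to P$ and $0\le\eta_k\le\lambda_k^{1/3}$,
$$\underline E(P)\le\liminf W_k(P_k,\eta_k)\le\limsup W_k(P_k,\eta_k)\le\overline E(P).\tag{3.2}$$

**Lemma 3.** *Let $q>1$ and let the sequence be thin. At points where they are finite and positive, $\overline E$ is a viscosity subsolution and $\underline E$ a viscosity supersolution of*
$$E_s=\Delta E-\kappa\frac{|\nabla E|^2}{E}-c.\tag{3.3}$$
*This includes the right endpoint of $I$ if it belongs to $I$.*

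*Proof.* Let $\overline E-\varphi$ have a strict local maximum $0$ at $P$, with $\varphi(P)>0$. Fix $\gamma\in(3,2m+1)$ and put
$$A=\frac{|\nabla\varphi(P)|^2}{4\varphi(P)},\qquad \Pi=(\eta/\lambda^{1/3})^\gamma,\qquad\psi=\varphi+A\eta^2+\Pi .$$
Maximize $W_k-\psi$ over the layer above a small closed neighbourhood of $P$. By (3.2), along a subsequence the maximum points $(P_k,\eta_k)$ satisfy $P_k\to P$, $\Pi(\eta_k)\to0$ and $W_k(P_k,\eta_k)\to\varphi(P)$. In particular $\eta_k<\lambda^{1/3}$, so the rescaled form of (2.3) applies.

Since $\lambda\Pi'\to0$, the terms containing $\Pi$ add up to
$$\frac{\Pi'}{\eta}\Big[\gamma-1-\frac{2m\eta}{\eta+\lambda W}+o(1)\Big].$$
This is negative if $\eta_k/\lambda\to\infty$. It is $O(\lambda^{2\gamma/3-2})=o(1)$ if $\eta_k/\lambda$ is bounded. Thus, along a subsequence,
$$\varphi_s\le\Delta\varphi+2A-c-m\frac{4A\eta+\lambda(|\nabla\varphi|^2+o(1))}{\eta+\lambda W}+o(1).$$
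As $|\nabla\varphi|^2=4AW+o(1)$, the fraction tends to $4A$. Finally $2A-4mA=-\kappa|\nabla\varphi|^2/\varphi$ at $P$.

For $\underline E$, use minima and $\psi=\varphi+A\eta^2-\Pi$. ∎

For $q<3$, the substitution $z=E^{-\alpha}$ turns (3.3) into $z_s=\Delta z+\alpha cz^\ell$. The main difficulty is to show that $\overline E$ is finite and equals $\underline E$.

## 4. Upper bounds spread forward in time

**Lemma 4.** *Let $q<3$, and let the sequence be thin on an open interval $I$. If $\overline E(y_0,s_0)<\infty$, then $\overline E<\infty$ at all points with $s>s_0$.*

*Proof.* For notation take $(y_0,s_0)=0$. Then $W_k(\cdot,0)\le M$ near $0$, for some $M\ge1$ and all large $k$. Fix $P_1=(y_1,s_1)$ and $s_2\in I$ with $0<s_1<s_2$. Fix $\beta\in(0,\alpha)$ and $A=q+\beta|c|$.

Let $G_j$ be the heat kernel of $\mathbb R^j$. We use barriers
$$\Phi=\theta\big(e^{-As}G_j(\cdot,s+\sigma)-\delta\big),\qquad\text{which satisfy }\ \Phi_s-\Delta\Phi<-A\Phi .$$
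The set $\{\Phi\ge0,\ s\ge0\}$ is compact. Choosing $\delta$, then $\sigma$, then $\theta$ small, we can arrange that:

* $\Phi>0$ on a given compact subset of $\{s>0\}$;
* $\Phi(\cdot,0)<0$ outside a given small ball about $0$;
* $\sup\Phi$ is as small as we wish.

*Step 1: $\lambda W_k(\cdot,0)$ is locally bounded on $\mathbb R^n\times[0,s_2]$.*

The function $\hat u=\mathcal U(\eta+\lambda W_k)$ solves $\hat u_s=\Delta_k\hat u-q\hat u^{2q-1}$, and $\hat u_\eta<0$ at $\eta=0$. By Lemma 1, at a fixed slightly negative time, $\hat u$ has a uniform positive lower bound on a fixed half-ball about the origin. Start a barrier $\Phi\le1$ at that time, in the $N$ variables $(y,\eta)$. It has $\Phi_\eta=0$ at $\eta=0$, and for large $k$ it is a strict subsolution on $\{\Phi\ge0\}$. So $\hat u\ge\Phi$, which proves the claim.

*Step 2: a touching argument on $\eta=0$.* Put
$$F_k(W)=W^{-\beta}-\nu_kW^{1/2},\qquad \nu_k=\lambda^{1/2}/|\log\lambda| .$$
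By Step 1, $\nu_kW_k^{1/2}\to0$ locally uniformly on $\eta=0$, $0\le s\le s_2$.

Take a barrier with $j=n$ that is positive at $P_1$ and $(0,s_2)$, satisfies $\Phi\le M^{-\beta}/2$, and is initially negative outside a small ball. The function $\Phi(0,s)$ is decreasing, hence positive on $[0,s_2]$. So $\nabla\Phi\ne0$ on $\{\Phi=0,\ 0\le s\le s_2\}$.

For large $R$ and $k$, we have $F_k(W_k)>\Phi$ in a fixed neighbourhood of the parabolic boundary of $B_R\times[0,s_2]$. If this holds in the whole cylinder for all large $k$, then $\overline E(P_1)<\infty$ and we are done.

Otherwise, along a subsequence, there are first touching points $P_k\to P_*$, and $P_*$ is not on the parabolic boundary. Let $M_k=W_k(P_k,0)$. From now on we consider only times up to the touching time, and we pass to subsequences freely.

*Case A: $M_k$ is bounded.* Then $\Phi(P_*)>0$, and $\Phi^{-1/\beta}$ touches $\overline E$ from above at $P_*$. Lemma 3 and $\beta+1<\kappa$ give
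$$\Phi_s-\Delta\Phi\ge\beta c\,\Phi^{1+1/\beta}\ge-A\Phi,$$
a contradiction.

So assume $M_k\to\infty$. Then $\Phi(P_*)=0$ and $\mathbf e:=\nabla\Phi(P_*)\neq0$. Zoom at $P_k$ with amplitude $M_k$ and radius
$$\rho_k=M_k^{-\beta}+\nu_kM_k^{1/2}\to0 .$$
Denote the result by $\tilde W_k$, with parameter $\tilde\lambda=\lambda M_k/\rho_k$. Let $\vartheta_k=M_k^{-\beta}/\rho_k\to\vartheta\in[0,1]$. Then $\tilde W_k(0)=1$. Locally uniformly on $\eta=0$, $s\le0$, we have
$$\vartheta_k(\tilde W_k^{-\beta}-1)-(1-\vartheta_k)(\tilde W_k^{1/2}-1)\ge\mathbf e\cdot y+o(1).\tag{4.1}$$

*Case B: $\tilde\lambda\to0$.* Let $F(W)=\vartheta(W^{-\beta}-1)-(1-\vartheta)(W^{1/2}-1)$. By (4.1), $\varphi=F^{-1}(\mathbf e\cdot y)$ touches the new upper limit from above at $0$. At that point
$$\Delta\varphi=-\frac{F''(1)}{F'(1)}|\nabla\varphi|^2\le(\beta+1)|\nabla\varphi|^2<\kappa|\nabla\varphi|^2 .$$
This contradicts Lemma 3 with $c=0$.

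*Case C: $\omega_k:=1/\tilde\lambda$ is bounded.* Since $\tilde\lambda\le(\lambda M_k)^{1/2}|\log\lambda|$, we have $\lambda M_k\ge c_0|\log\lambda|^{-2}$. This forces $\vartheta=0$. So (4.1) gives $\tilde W_k\le(1-\mathbf e\cdot y)^2+o(1)$ on $\eta=0$.

The function $V=\omega_k\eta+\tilde W_k$ solves
$$V_s=\Delta_kV+m(\omega_k^2-|\nabla V|^2)/V .$$
Equivalently, $U=V^{1-m}$ solves $U_s=\Delta_kU-m(m-1)\omega_k^2U^{2q-1}$. For $\sigma>0$ let
$$Y=\omega_k(\eta+\sigma)+(1-\mathbf e\cdot y)^2+|\mathbf e|^2(\eta+\sigma)^2 .$$
In the flat metric, $\Delta Y=4|\mathbf e|^2$ and $|\nabla Y|^2-\omega_k^2=4|\mathbf e|^2Y$. As $m>1$, $Y$ is a strict supersolution on any fixed compact set for large $k$.

Fix a backward half-cylinder of radius $R$ at the origin. For large $k$, the function $(Y^{1-m}-U)_+$ is a subsolution of the heat equation there. It is bounded by $C_\sigma$ and vanishes on $\eta=0$. By the boundary Lipschitz estimate it is $O(C_\sigma/R)$ near the origin. Let $k\to\infty$, then $R\to\infty$, then $\sigma\to0$. We obtain, uniformly near the origin,
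$$\tilde W_k\le\psi_0+o(1),\qquad\psi_0=(1-\mathbf e\cdot y)^2+|\mathbf e|^2\eta^2 .$$

Put $\psi=\psi_0+|y|^4+\eta^4+s^2$. Then $\tilde W_k-\psi$ has local maxima at points tending to $0$, at which $\tilde W_k\to1$. There $2\psi_\eta=(4|\mathbf e|^2+o(1))\eta$ and $|\nabla\psi|^2=(4|\mathbf e|^2+o(1))\tilde W_k$. The touching inequality gives $0\le4|\mathbf e|^2(1-m)$, a contradiction. ∎

## 5. The balance estimate and compactness

In this section the sequence is thin, $I$ is open, and $\underline E>0$. Put $\xi=\eta/\lambda$ and $V=\xi+W_k$. By (3.2), $W_k$ is locally bounded below by a positive constant in the layer.

Let $(y_k,s_k)$ converge in $\mathbb R^n\times I$. In the variables $\big((y-y_k)/\lambda,\ \xi,\ (s-s_k)/\lambda^2\big)$, the functions $\mathcal U(V)$ are bounded solutions of (1.1) for metrics tending to the flat one. By parabolic regularity they are equicontinuous on compact sets. We call this *microscopic equicontinuity*.

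Write $C_\rho(P)$ for a centred parabolic cylinder in $\mathbb R^n\times\mathbb R$, and $Q_\rho(P)$ for its backward half.

**Lemma 5.** *(i) Along a subsequence, $W_k(y,\lambda\xi,s)\to E(y,s)\in(0,\infty]$ for a.e. $(y,\xi,s)$.*

*(ii) Assume this convergence. Suppose $E$ has the approximate limit $E_*\in(0,\infty]$ along $Q_\rho(P)$ as $\rho\to0$. Then $\underline E(P)\ge E_*$. If $\overline E(P)<\infty$, then also $\overline E(P)\le E_*$.*

*Proof.* Equation (3.1) can be written as
$$V^{-2m}W_s=\operatorname{div}_k(V^{-2m}\nabla W)+mV^{-2m-1}|\nabla W|^2-c_kV^{-2m}.\tag{5.1}$$
For $b>0$ let $j$ be one of
$$j_-(W)=-(b-W)_+,\qquad j_+(W)=(W^m-b^m)_+ .$$
We use $j_+$ only near points with $\overline E<\infty$, where $W_k$ is bounded in the layer by (3.2). Since $V\ge W>0$, both choices satisfy $j'-mj/V\ge0$. For $j_-$ this quantity is at least $1$ on $\{W<b\}$. Define
$$\mathcal S(W,\xi)=\int_b^W(\xi+\tau)^{-2m}j(\tau)\,d\tau,\qquad \Sigma(W)=\int_0^\infty\mathcal S(W,\xi)\,d\xi .$$
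On the relevant range of $W$, we have $0\le\mathcal S\le C(1+\xi)^{-2m}$ and $|\partial_\xi\mathcal S|\le C(1+\xi)^{-2m-1}$.

Let $\chi=\chi_0(\lambda^{2/3}\xi)$, where $\chi_0$ is a cutoff equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. With $J=\sqrt{\det g_k}$, put
$$S_k=\int\mathcal S(W,\xi)\chi J\,d\xi,\qquad \mathcal D_k=\int V^{-2m}\Big(j'-\frac{mj}V\Big)|\nabla W|^2\chi J\,d\xi\ge0 .$$

Multiply (5.1) by $j(W)\chi\zeta$, where $\zeta(y,s)\ge0$ has compact support in $y$. Note that $V^{-2m}j\nabla W=\nabla[\mathcal S(W,\xi)]-(\partial_\xi\mathcal S)\nabla\xi$, and integrate by parts twice. There are no boundary terms, because $W_\eta=\chi_\eta=0$ at $\eta=0$. The terms with derivatives of $\chi$ are supported where $\xi\simeq\lambda^{-2/3}$, and they are $O(\lambda^{4(m-1)/3})\int\zeta$. Hence
$$\Big|\frac d{ds}\int S_k\zeta+\int\mathcal D_k\zeta-\int S_k(\zeta_s+\Delta\zeta)\Big|\le C\int\big(\zeta+\lambda|\nabla\zeta|+\lambda|\nabla^2\zeta|\big),\tag{5.2}$$
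where the integrals are in $y$. The same holds for signed $\zeta$, with $|\zeta|$ on the right.

(i) Take $j=j_-$ and $Z=\min(W,b)$. By (5.2), $\mathcal D_k$ is bounded in $L^1_{\rm loc}$. Since $|\nabla W|^2\ge\lambda^{-2}W_\xi^2$, we get $Z_\xi\to0$ in $L^2_{\rm loc}(dy\,d\xi\,ds)$. Thus $Z-Z|_{\xi=0}$ and $S_k-\Sigma(Z|_{\xi=0})$ tend to $0$ locally in measure.

By Cauchy–Schwarz, $|\nabla_yS_k|^2\le C(1+\mathcal D_k)$. By (5.2), $\partial_sS_k$ is locally bounded in $L^1_sH_y^{-n-2}$. The Aubin–Lions–Simon lemma [S] makes $S_k$ precompact in $L^2_{\rm loc}$. As $\Sigma$ is strictly decreasing on $(0,b]$, a subsequence of $Z$ converges a.e. to a function independent of $\xi$. Now take a diagonal subsequence as $b\to\infty$.

(ii) Suppose $\underline E(P)<b<E_*$ and take $j=j_-$. Or suppose $E_*<b<\overline E(P)<\infty$ and take $j=j_+$. In both cases $\Sigma(E_*)=0$.

Choose points $(y_k,s_k)\to P$ that realize the relaxed limit along a subsequence. Microscopic equicontinuity gives $S_k(\cdot,s_k)\ge c_1>0$ on $B_{c_1\lambda}(y_k)$. In (5.2) let $\zeta$ be $G_n(y-y_k,s_k+\lambda^2-s)$ times a standard cutoff for $Q_\rho(y_k,s_k)$. Then $|\zeta_s+\Delta\zeta|\le C\rho^{-n-2}$. For fixed $\rho$, the last two terms of (5.2) contribute $O(\lambda|\log\lambda|)$ after integration in time. Integrating up to $s_k$ and letting $k\to\infty$ gives
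$$0<c_2\le C\rho^{-n-2}\iint_{Q_\rho(P)}\Sigma(E)+C\rho^2 ,$$
with constants independent of $\rho$. The right side tends to $0$ as $\rho\to0$, a contradiction. ∎

**Lemma 6.** *Let $q<3$ and assume the convergence in Lemma 5(i). Suppose $E$ is approximately continuous at $P_0=(y_0,s_0)$, with $E_*=E(P_0)<\infty$. Then $\overline E<\infty$ for $s>s_0$.*

*Proof.* Suppose $\overline E(P_1)=\infty$ at a later point $P_1$. Pass to a subsequence along which $W_k(\cdot,0)\to\infty$ at points tending to $P_1$. Put
$$f_k(P)=\int_0^{\lambda^{-2/3}}e^{-\xi}\min\{1,|W_k(P,\lambda\xi)-E_*|\}\,d\xi .$$
Then $f_k\to f=\min\{1,|E-E_*|\}$ in $L^1$ near $P_0$. Choose $R_k\to0$ so slowly that $R_k^{-n-2}\|f_k-f\|_{L^1}\to0$. The mean of $f_k$ over $C_{\rho_k}(P_0)$ then tends to $0$ whenever $R_k\le\rho_k\to0$.

Apply the weak-type maximal inequality to $f_k\mathbf 1_{C_{2R_k}(P_0)}$. It gives points $P_k=(y_k,s_k)\in C_{R_k}(P_0)$ at which the parabolic maximal function tends to $0$. Together, these two facts give
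$$\rho_k^{-n-2}\iint_{C_{\rho_k}(P_k)}f_k\to0\quad\text{for every sequence }\rho_k\to0.\tag{5.3}$$

Fix a small $\rho_0$. Let $\rho_k$ be the supremum of those $\rho\le\rho_0$ for which
$$W_k(\cdot,0)<2E_*\quad\text{on }\{|y-y_k|^2\le s-s_k\le\rho^2\}.$$
By (5.3) and microscopic equicontinuity, $W_k(\cdot,0)\to E_*$ uniformly on $C_{L\lambda}(P_k)$ for every $L$. Hence $\rho_k/\lambda\to\infty$.

Also $\rho_k\to0$. Otherwise, along a subsequence, $\overline E(y_0,s_0+\sigma)\le2E_*$ for small $\sigma>0$, and Lemma 4 contradicts the choice of $P_1$.

Zoom at $P_k$ with radius $\rho_k$ and amplitude $1$. The new sequence is thin on $\mathbb R$ and has a positive lower limit. By (5.3), a subsequence converges a.e. to the constant $E_*$. Its upper limit at $(0,\frac12)$ is at most $2E_*$. By Lemma 4 the upper limit is finite for $s>\frac12$, so by Lemma 5(ii) it is at most $E_*$ there.

But by the definition of $\rho_k$, the boundary values of the new sequence reach $2E_*$ somewhere in $\overline B_1\times\{1\}$. This is a contradiction. ∎

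**Proposition 7.** *Let $q<3$, and let a basic sequence satisfy $\inf\underline E>0$ on $\mathbb R^n\times I$, with $I$ open. Then a subsequence of $W_k^{-\alpha}$ converges to a bounded classical solution $z$ of (1.3). The convergence is locally uniform in $(y,s)$ and uniform across the layer. Either $z\equiv0$ or $z>0$.*

*Proof.* Take the subsequence of Lemma 5(i), and put $\underline z=\overline E^{-\alpha}$ and $\overline z=\underline E^{-\alpha}$. Let $s_*$ be the infimum of the times of the points where $E$ is finite and approximately continuous. If there are no such points, let $s_*=\sup I$. By Lemma 5(ii), $\overline z=0$ for $s\le s_*$.

For $s>s_*$, Lemma 6 gives $\underline z>0$, and Lemma 5(ii) gives $\underline z=\overline z$ a.e. By Lemma 3, $\overline z$ is a bounded subsolution and $\underline z$ a bounded supersolution of (1.3) there. Comparison with the heat equation gives, for $s_*<s'<s$,
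$$\overline z(s)\le e^{(s-s')\Delta}\overline z(s')+C(s-s'),\qquad \underline z(s)\ge e^{(s-s')\Delta}\underline z(s')-C(s-s').$$
Let $s'\uparrow s$ through times at which the two functions agree a.e. It follows that $\overline z=\underline z=:z$ everywhere. So for $s>s_*$, $z$ is a continuous viscosity solution, and hence a classical one.

If $s_*\in I$, then $z$ has zero initial trace at $s_*$, and uniqueness contradicts $z>0$. So $s_*$ is an endpoint of $I$. The stated convergence follows from $\overline z=\underline z$ and (3.2). ∎

## 6. Proof of Theorem 1

**(a)** Suppose there are solutions and points $x_k\in\mathcal K$ with
$$v_k(x_k,t_k')\le k^{-4}\min\{1,t_k',T_k-t_k'\}.$$
Start at $(x_k,t'_k)$. Whenever the current value is $\varepsilon$ and some boundary point within parabolic distance $k\sqrt\varepsilon$ has $v_k<\varepsilon/4$, move to that point. The total displacement is at most $2k\sqrt{v_k(x_k,t_k')}$. So the points stay in a compact subset of $\Gamma\times(0,T_k)$, and the process stops.

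We obtain $(a_k,t_k)$ with $\varepsilon_k=v_k(a_k,t_k)\to0$ and, along a subsequence, $a_k\to a\in\mathcal K$. The corresponding basic sequence has $I=\mathbb R$, $\underline E\ge\frac14$ and $W_k(0)=1$. Proposition 7 gives a bounded positive solution of (1.3) on $\mathbb R^n\times\mathbb R$.

If $H(a)>0$, this contradicts Quittner's theorem. If $H(a)<0$, comparison with the ODE, started at times tending to $-\infty$, gives $z\equiv0$. This is again a contradiction.

**(b)** Let $\mathcal N$ be a compact neighbourhood of $a$ in $\{H\ne0\}$. Consider any basic sequence for $u$ with $t_k=T$ and centres $a_k\to a'$ in $\mathcal N$. By (a), applied on a slightly larger set, $\underline E\ge c_0|s|$ for $s<0$.

Apply Proposition 7 on each interval $(-\infty,-1/i)$ and take a diagonal subsequence. The limit satisfies $z\le C|s|^{-\alpha}$, and $\alpha=1/(\ell-1)$. Use the Merle–Zaag theorem if $H(a')>0$, and ODE comparison if $H(a')<0$. Along a subsequence we get
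$$W_k\to e_0+H(a')|s|,\qquad e_0\in[0,\infty],\qquad e_0=\infty\text{ if }H(a')<0.\tag{6.1}$$

Put $\mathcal R(x,t)=v(x,t)/(T-t)$, and take $\Lambda$ from Lemma 2.

*Claim.* If $t_1$ is close enough to $T$, $x\in\mathcal N$ and $\mathcal R(x,t_1)\ge2\Lambda$, then $\mathcal R(x,t)>\Lambda$ for all $t\in[t_1,T)$.

Suppose not. Then there are $a_k\in\mathcal N$ and times $t_k'<t_k''$ tending to $T$ such that $\mathcal R(a_k,t_k')\ge2\Lambda$, $\mathcal R(a_k,t_k'')=\Lambda$, and $\mathcal R(a_k,\cdot)\ge\Lambda$ in between. Use (6.1) with $\varepsilon_k=T-t_k''$. In the rescaled time, $\mathcal R(a_k,\cdot)$ converges locally uniformly to $H(a')+e_0/|s|$, where $e_0=\Lambda-H(a')\in(0,\infty)$.

This limit is below $\Lambda$ for $s<-1$. So the rescaled times $t_k'$ tend to $-1$. But then $\mathcal R(a_k,t_k')\to\Lambda$, a contradiction. The claim follows.

If $\mathcal R(a,t_1)>2\Lambda$ for some $t_1$ close to $T$, then continuity, the claim and Lemma 2 give $a\notin\mathcal B$. Hence $\mathcal R(a,t)\le2\Lambda$ near $T$. In (6.1) with $a_k=a$, this forces $e_0=0$, and therefore $H(a)>0$. As the sequence $\varepsilon_k$ was arbitrary,
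$$\frac{w(x,t)}{T-t}\to H(a)\quad\text{uniformly for }|x-a|\le L\sqrt{T-t},\ \ d(x)\le(T-t)^{2/3}.$$

For the remaining points, where $d>(T-t)^{2/3}$, apply Lemma 1 with $R=L'\sqrt{T-t}$ and $L'$ large. The boundary values on $\Sigma$ are positive and $O(T-t)=o(d)$. So $|w|/d\le K(L/L')^{m+1}+o(1)$. Letting $L'\to\infty$, we obtain $v=(1+o(1))(d+H(a)(T-t))$ in the whole region.

**(c)** Let $A_1$ be the maximum of $u$ on $\Gamma\times[t/2,t]$. Comparison with $A_1+C(t'-t/2)^{-1/(2q-2)}$ for $t'\in(t/2,t]$ extends (1.2) from $\Gamma$ to $\overline\Omega$.

By (b), $\limsup_{t\to T}\min_{\overline\Omega}\mathcal R(\cdot,t)\le\min_{\mathcal B}H$. Conversely, let $x_k$ minimize $v(\cdot,t_k')$, where $t_k'\to T$. Along a subsequence, $x_k\to a'\in\mathcal B$. By (2.4), $d(x_k)=O(T-t_k')$, so $x_k$ lies in the layer. Apply (6.1) at the projections of $x_k$, with $\varepsilon_k=T-t_k'$. It gives $\liminf\mathcal R(x_k,t_k')\ge H(a')$. Since $u^{q-1}=1/((q-1)v)$, the result follows. ∎

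## 7. Proof of Theorem 2(b)

Let $q\ge q_*$ and $c=H(a)>0$, and fix a large $L$.

*Step 1: a long-lived solution of (3.3).* Let $\Psi(E)=\int_1^E\tau^{-\kappa}d\tau$. The substitution $Y=\Psi(E)$ turns (3.3) into
$$Y_s=\Delta Y-cf(Y),\qquad f(\Psi(E))=E^{-\kappa}.$$
On the range $E\ge\frac12$, the function $f$ is bounded and Lipschitz. Extend it to a nonnegative function on $\mathbb R$ with the same properties.

There is a radially increasing stationary solution $E_0$ on $\mathbb R^n$ with $E_0(0)=1$:

* If $q\ge3$, then $\kappa\le1$ and $\Psi(\infty)=\infty$. The radial ODE has a global solution with $0\le Y\le C|y|^2$.
* If $q_*\le q<3$, then $n\ge3$ and $\ell\ge\frac{n+2}{n-2}$. Take $E_0=z^{-1/\alpha}$, where $z$ is the classical positive radial steady state of (1.3) with $z(0)=1$ [QS, §9].

In both cases $E_0\to\infty$ at infinity. Otherwise $\Psi(E_0)$ would be bounded, with Laplacian bounded below by a positive constant.

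Let $E_0^M$ be smooth and radially nondecreasing, with $1\le E_0^M\le E_0$. Choose it equal to $E_0$ where $E_0\le M-1$, and equal to $M$ outside a compact set. Let $Y^M$ be the solution with data $\Psi(E_0^M)$. It is radially nondecreasing and at most $\Psi(M)$. Moreover,
$$|Y^M(s)-\Psi(E_0)|\le e^{Cs}e^{s\Delta}|\Psi(E_0^M)-\Psi(E_0)| .$$
At $y=0$ the right side tends to $0$ as $M\to\infty$, uniformly for $s\le2L$. So we can fix $M>1+2L\max H$ such that $E^M=\Psi^{-1}(Y^M)$ satisfies
$$E^M\ge\tfrac34,\qquad E^M(0,s)\le\tfrac32\qquad(0\le s\le2L).$$

*Step 2: initial data.* Choose $\tilde d\in C^\infty(\overline\Omega)$, positive in $\Omega$, equal to $d$ near $\Gamma$, and with $|\nabla\tilde d|\le1$. In Fermi coordinates $X$ at $a$, set
$$v_0=\tilde d+\varepsilon E_0^M(|X|/\sqrt\varepsilon),$$
extended by $\tilde d+\varepsilon M$ away from $a$. Then $\partial_\nu v_0=-1$, $|\Delta v_0|\le C$ and $|1-|\nabla v_0|^2|\le C(\tilde d+\varepsilon)$. Comparison in (2.1) gives a constant $C_1$, independent of $\varepsilon$, such that the solution satisfies
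$$v\le v_0+C_1t\ \text{ for all }t,\qquad v\ge v_0-C_1t\ \text{ for }t\le\varepsilon/(2C_1).\tag{7.1}$$

*Step 3: for small $\varepsilon$, we have $T>2L\varepsilon$ and $v>\varepsilon/2$ on $\Gamma\times[0,2L\varepsilon]$.*

By the maximum principle, $u$ is bounded by its initial and boundary values. So if the claim fails along $\varepsilon_k\to0$, there are first times $t_k\le2L\varepsilon_k$ and points $x_k\in\Gamma$ with $v(x_k,t_k)=\varepsilon_k/2$. By (7.1) we may assume $t_k/\varepsilon_k\to S\in(0,2L]$ and $x_k\to a'$.

If $|x_k-a|/\sqrt{\varepsilon_k}$ is bounded, take the basic sequence centred at $(a,t_k)$. If it tends to infinity, centre it at $(x_k,t_k)$. By Lemma 3, $\underline E\ge\frac12$ is a bounded supersolution of (3.3) on $(-S,0]$. By (7.1), its initial trace is $E_0^M$ in the first case and $M$ in the second.

Compare, in the variable $Y$, with $E^M(\cdot,s+S)$ or with $M-H(a')(s+S)$ respectively. This gives $\underline E(\cdot,0)\ge\frac34$, contradicting $v(x_k,t_k)=\varepsilon_k/2$.

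*Step 4: conclusion.* Take a basic sequence centred at $(a,0)$, on $I=(0,2L)$. By Lemma 3, (7.1) and comparison, $\overline E\le E^M$. So for small $\varepsilon$, at time $t=L\varepsilon$ we have $v(a,t)\le2\varepsilon$ and $T-t\ge L\varepsilon$.

Estimate (1.2) would then give
$$\frac1{2(q-1)\varepsilon}\le C\Big(1+\frac2{L\varepsilon}\Big).$$
Letting $\varepsilon\to0$ yields $C\ge L/(4(q-1))$. As $L$ is arbitrary, no universal constant exists. ∎
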